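# Dynamical quantum phase transitions under non-Markovian dephasing: exact robustness and its threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical quantum phase transitions (DQPTs) are cusps in the rate function of a return probability. Simulations of eight spins by Kyaw *et al* suggested that they withstand Markovian and non-Markovian baths coupled to the energy current of a transverse-field Ising ring. We determine when this holds in the thermodynamic limit. Let the current be injected by a source of $N_B=o(N)$ spins in a ring of $N$ spins. The rate function converges to that of the isolated ring for a Markovian bath and any source. It also does so for a thermal source and any environment coupled to the current, uniformly in the coupling. For the current-carrying ground state used by Kyaw *et al* and a non-Markovian bath of any fixed nonzero strength, it does so **if and only if** $N_B=o(\sqrt N)$. Above this scale the rate function diverges as $N_B^2/N$, because the Lamb shift of the bath drives a Fermi sea out of the source.

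## 1. Introduction

Equilibrium phase transitions occur where zeros of the partition function approach the physical axis. Heyl, Polkovnikov and Kehrein [1] found the real-time analogue: after a quench of the Ising chain across its critical point, the rate function of the return probability has cusps. For a symmetry-broken initial state one uses the larger of the probabilities of returning to the two ground states [2]. This version has been measured with trapped ions [3].

Environments often remove the cusps. Particle loss broadens them in the Ising chain [4], as does noise in the post-quench energy levels [5]. Parez and Alba [6], using a reduced echo [7], and Zhang, Shu and Sun [8] showed that simultaneous gain and loss smears them at arbitrarily small rates, whereas one process alone can preserve them. The analytical results of these works use Gaussian dynamics or a factorization over momenta.

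Kyaw, Bastidas, Tangpanitanon, Romero and Kwek [9] proposed a setting in which the cusps appear to survive. They coupled an Ising ring to bosonic baths through its conserved energy current [10], and injected current from a segment of the ring. For $N=8$ and $N_B=2$ they found signatures of DQPTs at every coupling and current studied. The two kinds of bath had similar effects on the rate function. Here the bath couples all momenta, the evolved state is not Gaussian, and the source breaks translation invariance. To our knowledge the thermodynamic limit of this model has not been determined.

In this work we prove the robustness proposed in [9] and find its exact range of validity. The protection rests on a decoherence-free subspace [11]: the polarized states are annihilated by the current, as is typical of integrable quenches [12]. The breakdown is related to the Gaussian decay of the emptiness probability of a Fermi sea [13, 14].

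Section 2.1 defines the model. Section 2.2 proves robustness for Markovian baths and for thermal sources, and section 2.3 derives the non-Markovian threshold. Section 3 concludes. The technical lemmas are proved in the appendices.

## 2. Exact approach to dynamical quantum phase transitions in the open ring

### 2.1. The setup

For $\tau,H>0$ and periodic boundary conditions, the Hamiltonian and the energy current are

$$
\hat H^S=-\tau\sum_{j=1}^N\sigma^x_j\sigma^x_{j+1}-H\sum_{j=1}^N\sigma^z_j,\qquad 
J=\frac{H\tau}{2}\sum_{j=1}^N\sigma^y_j(\sigma^x_{j-1}-\sigma^x_{j+1}).
\tag{1}
$$

Chain $A$ consists of sites $1,\dots,N_A$ and starts in $|\psi_+\rangle$, where $|\psi_\pm\rangle$ are polarized along $\pm x$. The remaining $N_B$ sites form the source $B$, which starts in a state $\rho_B$. The choice of [9] is a ground state of

$$
\hat H_B=-\sum_{j=N_A+1}^{N-1}\Big[\tau\sigma^x_j\sigma^x_{j+1}+\frac{\nu H\tau}{2}(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1})\Big]-H\sum_{j=N_A+1}^N\sigma^z_j .
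\tag{2}
$$

Its bulk carries a current when $\nu\min(\tau,H)>1$ [10].

The baths multiply the matrix element between current eigenvalues $x,x'$ by $e^{-\Gamma(x-x')^2+i\Lambda(x^2-x'^2)}$ [9], where

$$
\Gamma=\gamma_0t+\sum_l\frac{g_l^2}{\omega_l^2}(1-\cos\omega_lt)\coth\frac{\beta\omega_l}{2},\qquad
\Lambda=\sum_l\frac{g_l^2}{\omega_l^2}(\omega_lt-\sin\omega_lt).
\tag{3}
$$

The Markovian bath contributes $\gamma_0$, and the modes $\omega_l$ form the non-Markovian bath. The integrated Lamb shift $\Lambda$ is positive for all $t>0$ as soon as one $g_l\ne0$. Let $U=e^{-it\hat H^S}$, and let $w$ be the centred Gaussian density of variance $2\Gamma$. Then

$$
\rho_S(t)=\int d\varphi\,w(\varphi)\,V_\varphi\rho_S(0)V_\varphi^\dagger,\qquad V_\varphi=Ue^{i\Lambda J^2}e^{-i\varphi J}.
\tag{4}
$$

The fidelity rate function of [9] is

$$
\varpi_N(t)=-\frac1{2N}\log\max_\pm P_\pm,\qquad P_\pm=\langle\psi_\pm|\mathrm{Tr}_B\,\rho_S(t)|\psi_\pm\rangle .
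\tag{5}
$$

We compare it with the rate function of the isolated, fully polarized ring [1], in the same normalization:

$$
\varpi_*(t)=-\frac1{4\pi}\int_0^\pi dk\,\log\Big[1-\frac{4H^2\sin^2k}{\epsilon_k^2}\sin^2\epsilon_kt\Big],
\qquad \epsilon_k=2\sqrt{H^2+\tau^2-2H\tau\cos k}.
\tag{6}
$$

This function is continuous. For $H>\tau$ it has cusps at

$$
t_n=\frac{(2n+1)\pi}{4\sqrt{H^2-\tau^2}},\qquad n=0,1,\dots
\tag{7}
$$

Throughout, $t>0$ is fixed and different from every $t_n$, $N$ is sufficiently large, and $2\le N_B\le N/2$. We write $m=N_B+1$ and $G=e^{-N\varpi_*}$. The positive constants $c,C$ may change from line to line. They depend on $\tau,H,t$, and on $\Gamma,\Lambda,\nu$ where these enter, but never on $N$, $N_B$ or $\rho_B$.

Let $n_j=(1-\sigma^x_j\sigma^x_{j+1})/2$ count the domain wall on bond $j$. Let $\Pi_r$ project on states with at most $r$ walls, and put $\Pi_A=\prod_{j<N_A}(1-n_j)$. Then $P:=P_++P_-=\mathrm{Tr}[\Pi_A\rho_S(t)]$, and

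$$
2N(\varpi_N-\varpi_*)=-\log(P/G^2)+O(1).
\tag{8}
$$

Exactly $m$ bonds lie outside $A$, so $\Pi_0\le\Pi_A\le\Pi_m$.

All these operators commute with the parity $\prod_j\sigma^z_j=p=\pm1$. By linearity it suffices to consider pure sources. The initial state then has weight $1/2$ in each parity sector, with normalized components $\chi\in\mathrm{Ran}\,\Pi_A$. For the dynamics (4), $P$ is the average over the two sectors of

$$
\int d\varphi\,w(\varphi)\,\|F(\varphi)\|^2,\qquad F(\varphi)=\Pi_AV_\varphi\chi .
\tag{9}
$$

### 2.2. Signatures of DQPTs in the thermodynamic limit

Appendix A shows that $J$ commutes separately with $\sum_j\sigma^x_j\sigma^x_{j+1}$ and $\sum_j\sigma^z_j$. We call an environment *symmetric* if its Hamiltonian, including its coupling to the ring, commutes with both sums at all times. Mixtures of such evolutions are also allowed. This class contains (4) and every other reservoir coupled through $J$, whatever its state, memory or strength.

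The same appendix proves two estimates in each parity sector.

**Lemma 1.** *The zero-wall amplitude of $U$ has modulus between $cG$ and $CG$. For $1\le r\le N$,*

$$\|\Pi_rU\Pi_r\|\le G\,e^{Cr\log(eN/r)}.$$

**Lemma 2.** *There are $\varphi_m\in[0,1]$ such that, for $|\varphi-\varphi_m|\le c$ and all unit vectors $\chi\in\mathrm{Ran}\,\Pi_A$,*

$$\|\Pi_AUe^{-i\varphi J}\chi\|\ge G\,e^{-Cm}.$$

**Theorem 1.**

*(a) For every symmetric environment and every source,*

$$N(\varpi_N-\varpi_*)\ge-CN_B\log(N/N_B).$$

*(b) If in addition $\rho_B\ge e^{-aN_B}\mathbb 1$, then $N(\varpi_N-\varpi_*)\le C(1+a)N_B$. The constants in (a) and (b) do not depend on the environment.*

*(c) For the Markovian bath ($\Gamma>0$, $\Lambda=0$) and every source, $N(\varpi_N-\varpi_*)\le CN_B$.*

*Hence $\varpi_N\to\varpi_*$ whenever $N_B=o(N)$, both in case (b) with $a$ fixed and in case (c).*

*Proof.* For a symmetric environment the propagator is $U$ times a unitary that commutes with $U$ and with every $\Pi_r$. The distribution of the total wall number is therefore the same as in the isolated ring. It follows that

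$$
\mathrm{Tr}[\Pi_0U\rho_S(0)U^\dagger]\le P\le\mathrm{Tr}[\Pi_mU\rho_S(0)U^\dagger].
\tag{10}
$$

Since $\rho_S(0)$ is supported on $\mathrm{Ran}\,\Pi_m$, the upper bound and Lemma 1 give (a).

In case (b), $\rho_S(0)$ dominates $e^{-aN_B}$ times the projector on the fully polarized ring. The lower bound and Lemma 1 then give $P\ge ce^{-aN_B}G^2$.

For (c), restrict (9) to $|\varphi-\varphi_m|\le c$ and apply Lemma 2. ∎

A Gibbs state of (2) at any positive temperature satisfies (b), because $\|\hat H_B\|\le CN_B$. For such a source the cusps persist even if the coupling grows arbitrarily fast with $N$.

Conservation of the coupling operator would not be enough by itself. Replace $J$ by $\hat H^S$ in (4), with $\Lambda=0$ and $\Gamma>0$. The interval $|t+\varphi|\le1/(2\|\hat H^S\|)$ alone gives $P_+\ge c/N$. Thus $\varpi_N\to0$, and all cusps disappear.

### 2.3. Non-Markovian versus Markovian environments

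A Markovian bath evolves the ring under $J$ for a random time $\varphi$ of order one. The Lamb shift acts on a state of current $x$ like evolution for a time $-2\Lambda x$, which can be of order $N_B$. Appendix B proves the following form of this statement.

**Lemma 3.** *For real $\Lambda$, $x_0$ and $R\ge1$ there is a function $\kappa$, supported in $|\varphi+2\Lambda x_0|\le(4|\Lambda|+1)R$ and bounded by $CR$, such that*

$$
\Big|e^{i\Lambda x^2}-\int d\varphi\,\kappa(\varphi)e^{-i\varphi x}\Big|\le Ce^{-cR^2}\qquad\text{for }|x-x_0|\le R.
$$

*The constants depend only on $\Lambda$.*

Now let the source be any ground state of (2), with $\nu\min(\tau,H)>1$. Define its Fermi sea and current density by

$$
\mathcal S=\{k:\nu j_k>\epsilon_k\},\qquad j_k=2H\tau\sin k,\qquad \iota=\int_{\mathcal S}\frac{dk}{2\pi}\,j_k .
\tag{11}
$$

The identity $\min_{0<k<\pi}\epsilon_k/j_k=1/\min(\tau,H)$ holds for $H\neq\tau$, and as an infimum for $H=\tau$. Hence $\mathcal S$ is a nonempty open interval in $(0,\pi)$, and $\iota>0$. Appendix C proves two properties of this source.

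**Lemma 4.** *For every $\eta>0$ there are $c,C_1>0$ such that, for $m\ge C_1\log N$,*

$$\|\mathbb 1_{|J-\iota m|>2\eta m}\,\chi\|\le 2e^{-cm^2}.$$

**Lemma 5.** *For every $s\ne0$ there are $\eta_0,c,C_1>0$ such that, for $C_1\log N\le m\le cN$ and $|\varphi-sm|\le\eta_0m$,*

$$\|\Pi_AUe^{-i\varphi J}\chi\|\le G\,e^{Cm\log N-cm^2}.$$

Thus the current is sharply defined, and evolving under it for a time of order $m$ pushes part of the Fermi sea into $A$. We can now state the main result.

**Theorem 2.** *Consider the dynamics (4) with fixed bath parameters and $\Gamma>0$.*

*(a) For every $\Lambda$ and every source,*

$$N(\varpi_N-\varpi_*)\le C(N_B^2+N_B\log N).$$

*(b) Let $\Lambda\neq0$, and let the source be a ground state of (2) with $\nu\min(\tau,H)>1$. Then for $N_B\le cN$,*

$$N(\varpi_N-\varpi_*)\ge cN_B^2-CN_B\log N.$$

*Consequently $\varpi_N\to\varpi_*$ for every source if $N_B=o(\sqrt N)$. In case (b) this condition is also necessary. If $N_B/\sqrt N\to\infty$, then $\varpi_N$ diverges and is of exact order $N_B^2/N$.*

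*Proof of (a).* On $\mathrm{Ran}\,\Pi_m$ we have $\|J\|\le2H\tau m$ by (A.1). Apply Lemma 3 with $-\Lambda$ in place of $\Lambda$, $x_0=0$ and $R^2=C'(m^2+m\log N)$, where $C'$ is large. This expresses $e^{-i\Lambda J^2}$ on $\mathrm{Ran}\,\Pi_m$ as a superposition of the operators $e^{-i\varphi J}$. By Lemma 1,

$$
\Big\|\Pi_AUe^{-i\varphi_mJ}\chi-\int d\varphi\,\kappa(\varphi)F(\varphi+\varphi_m)\Big\|\le G\,e^{Cm\log N-cR^2}.
$$

For large $C'$ the right-hand side is at most half the lower bound of Lemma 2. The Cauchy–Schwarz inequality then gives

$$
\tfrac14G^2e^{-2Cm}\le\int d\varphi\,\frac{|\kappa(\varphi)|^2}{w(\varphi+\varphi_m)}\;\int d\varphi\,w(\varphi)\|F(\varphi)\|^2 .
$$

The first integral is at most $e^{CR^2}$, since $\kappa$ is supported in $|\varphi|\le CR$. Hence $P\ge G^2e^{-CR^2}$, and (8) proves (a).

*Proof of (b).* For $m<C_1\log N$ the claim follows from Theorem 1(a) after enlarging $C$.

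Otherwise, take $s=-2\Lambda\iota$ in Lemma 5 and fix $\eta>0$ with $(8|\Lambda|+3)\eta\le\eta_0$. Lemma 4, together with Lemma 3 for $x_0=\iota m$ and $R=2\eta m$, gives

$$
e^{i\Lambda J^2}\chi=\int d\varphi'\,\kappa(\varphi')e^{-i\varphi'J}\chi+\zeta,\qquad \|\zeta\|\le e^{-cm^2},\quad\zeta\in\mathrm{Ran}\,\Pi_m .
$$

Outside the spectral window of Lemma 4 we used $\|\kappa\|_1\le Cm^2$.

If $|\varphi|\le\eta m$, then $|\varphi+\varphi'-sm|\le\eta_0m$ on the support of $\kappa$. Lemma 5 bounds the contribution of the integral to $F(\varphi)$, and Lemma 1 bounds that of $\zeta$. Therefore

$$\|F(\varphi)\|\le Ge^{Cm\log N-cm^2}.$$

The region $|\varphi|>\eta m$ has $w$-measure at most $2e^{-\eta^2m^2/4\Gamma}$. There Lemma 1 gives $\|F(\varphi)\|\le Ge^{Cm\log N}$. Inserting both bounds in (9) yields $P\le G^2e^{Cm\log N-cm^2}$, which is (b).

The consequences follow from (a), (b) and Theorem 1(a). ∎

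In [9] the parameters are $H=1$, $\tau=0.42$ and $\nu=5$, in units of the fundamental bath frequency. They satisfy the hypothesis of Theorem 2(b). For $N_B=2$ our bounds give $\varpi_N=\varpi_*+O(\log N/N)$ at every fixed coupling with $\Gamma>0$.

Equation (7) places four cusps in the first bath period $2\pi$, at $t\approx0.865,\ 2.596,\ 4.327$ and $6.058$. This is the number reported in [9]. The bath-dependent shifts of the cusps seen there are absent from the limiting rate function.

For $\sqrt N\ll N_B\ll N$ the two baths behave differently. An arbitrarily strong Markovian bath leaves the limit unchanged, while an arbitrarily weak non-Markovian bath makes it infinite.

## 3. Conclusion and outlook

We have determined when the rate function of the open Ising ring converges to that of the isolated ring. For $N_B=o(N)$ and fixed baths with $\Gamma>0$, the results are as follows.

| Source | Environment | $\varpi_N\to\varpi_*$ |
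|---|---|---|
| Thermal | Any symmetric environment | Always, uniformly in the coupling |
| Arbitrary | Markovian | Always |
| Arbitrary | Non-Markovian | If $N_B=o(\sqrt N)$ |
| Current-carrying ground state | Non-Markovian | If and only if $N_B=o(\sqrt N)$ |

The breakdown is caused by the Lamb shift in (3), rather than by information backflow. By the proof of Theorem 1(c), cancelling $\Lambda$ with a counterterm restores convergence for all $N_B=o(N)$.

Our limits are taken at times different from the $t_n$, which suffices to identify the continuous function $\varpi_*$ and its cusps. We have not computed the limit for $N_B\propto\sqrt N$, and we do not exclude cusps in subleading terms above the threshold. It would also be interesting to find out whether interacting integrable chains have the same threshold.

## Appendix A. Domain walls and the proofs of Lemmas 1 and 2

In the sector of parity $p$ define

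$$
\gamma_{2j-1}=\Big(\prod_{l<j}\sigma^z_l\Big)\sigma^x_j,\qquad \gamma_{2j}=\Big(\prod_{l<j}\sigma^z_l\Big)\sigma^y_j,\qquad\gamma_{2N+b}=-p\gamma_b .
$$

Then $\sigma^z_j=-i\gamma_{2j-1}\gamma_{2j}$, $\sigma^x_j\sigma^x_{j+1}=-i\gamma_{2j}\gamma_{2j+1}$ and $J=-\frac{i}{2}H\tau\sum_b\gamma_b\gamma_{b+2}$. The fermions $a_j=(\gamma_{2j}+i\gamma_{2j+1})/2$ satisfy $a_j^\dagger a_j=n_j$.

Put $a_j=N^{-1/2}\sum_ke^{ikj}a_k$ with $e^{ikN}=-p$. This gives

$$
J=\sum_kj_k\,a_k^\dagger a_k,\qquad 
\hat H^S=\sum_k\xi_k\big(a_k^\dagger a_k-\tfrac12\big)+\sum_{0<k<\pi}\big(\Delta_ka_k^\dagger a_{-k}^\dagger+\mathrm{h.c.}\big),
\tag{A.1}
$$

where $\xi_k=2(\tau-H\cos k)$ and $\Delta_k=-2iH\sin k$. We use these quadratic operators on the whole Fock space. The current conserves the wall number. Since $j_k$ is odd, it also commutes with each pair operator. This proves the commutation properties used in section 2.2.

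Define $s_k=\sin(\epsilon_kt)/\epsilon_k$ and $u_k=\cos\epsilon_kt+i\xi_ks_k$. Both are even and entire in $k$. For real $k$, a zero of $u_k$ requires $\xi_k=0$ and $\cos\epsilon_kt=0$, that is, $t=t_n$. So $u_k\neq0$ at our fixed time.

Let $\mathcal F(y)$ act as $y^{\otimes r}$ on the $r$-particle space. The normal-ordered form of the propagator, a case of the decomposition in [15], is

$$
Ue^{-i\varphi J}=G_p\,e^{C_+}\mathcal F(y_\varphi)\,e^{C_-},\qquad y_\varphi(k)=e^{-i\varphi j_k}/u_k,
\tag{A.2}
$$

where

$$
C_+=-i\sum_{0<k<\pi}\frac{\Delta_ks_k}{u_k}a_k^\dagger a_{-k}^\dagger,\qquad 
C_-=-i\sum_{0<k<\pi}\frac{\bar\Delta_ks_k}{u_k}a_{-k}a_k .
$$

To verify (A.2), take $\varphi=0$ and consider one pair $(k,-k)$. On the empty and doubly occupied states, $U$ has diagonal entries $u_k,\bar u_k$ and off-diagonal entries $-i\Delta_ks_k$, $-i\bar\Delta_ks_k$. On singly occupied states it is the identity. The right-hand side has the same entries, because $|u_k|^2+|\Delta_k|^2s_k^2=1$.

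The modes $k=0,\pi$ contribute $e^{i\xi_kt/2}$ when empty and $e^{i\xi_kt/2}/u_k$ when occupied. Nonzero $\varphi$ is included by using $[J,C_-]=0$. The zero-wall amplitude $G_p$ therefore satisfies $|G_p|^2=\prod_k|u_k|$, with the product over all $N$ momenta.

*Proof of Lemma 1.* The function $\log|u_k|$ is smooth and periodic. Comparing its Riemann sum with (6) gives $cG\le|G_p|\le CG$.

We have $\|C_\pm\|\le CN$, and $C_\pm$ change the wall number by $\pm2$. Hence

$$
\|\Pi_re^{C_\pm}\Pi_r\|\le\sum_{l\le r}\frac{(CN)^l}{l!}\le\Big(\frac{eCN}{r}\Big)^r .
$$

Also $\|\mathcal F(y_0)\Pi_r\|\le C^r$. Multiplying these bounds in (A.2) proves the lemma. ∎

*Proof of Lemma 2.* Let $W=\{N_A,\dots,N\}$ be the $m$ bonds outside $A$. Compressing (A.2) gives

$$
\Pi_AUe^{-i\varphi J}\Pi_A=G_p\,e^{C_+^W}\mathcal F(T_\varphi)\,e^{C_-^W}\,\Pi_A .
$$

Here $C_\pm^W$ retain the terms supported in $W$, and $T_\varphi$ is the compression of $y_\varphi$ to $W$.

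The symbols are analytic, so their Fourier coefficients decay exponentially. Thus $\|C^W_\pm\|\le Cm$. For bounded $\varphi$, $T_\varphi$ also differs by $O(e^{-cN})$ in norm from the $m\times m$ Toeplitz matrix $T_m(y_\varphi)$.

If $\|T_\varphi^{-1}\|\le C$, the three operator factors have inverses of norm at most $e^{Cm}$, and the lemma follows. Since $\|T_\varphi-T_{\varphi'}\|\le C|\varphi-\varphi'|$, it remains to find $\varphi_m\in[0,1]$ with $\sup_m\|T_m(y_{\varphi_m})^{-1}\|<\infty$.

We use the Gohberg–Feldman theorem [16]: if a continuous symbol has no zeros and has winding number zero, its Toeplitz matrices are invertible for all $m\ge m_0$, with uniformly bounded inverses. The symbol $y_0=1/u_k$ is even, so its winding number vanishes. We may therefore take $\varphi_m=0$ for $m\ge m_0$.

For each of the finitely many $m<m_0$, Heine's formula reads

$$
\det T_m(y_{i\theta})=\frac1{m!}\int\prod_{a<b}|e^{ik_a}-e^{ik_b}|^2\prod_{a=1}^m\frac{e^{\theta j_{k_a}}}{u_{k_a}}\frac{dk_a}{2\pi}.
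$$

Without the factors $1/u_{k_a}$ the integrand is a positive measure. As $\theta\to+\infty$ it concentrates at $k_1=\dots=k_m=\pi/2$. After normalization the integral tends to $u_{\pi/2}^{-m}\ne0$. The entire function $\varphi\mapsto\det T_m(y_\varphi)$ is thus not identically zero, so it is nonzero at some $\varphi_m\in[0,1]$. ∎

## Appendix B. The Lamb shift: proof of Lemma 3

Start from

$$e^{i\Lambda x^2}=\pi^{-1/2}\int dy\,e^{i\Lambda x^2-(x-y)^2}.$$

For $|x-x_0|\le R$, restricting the integral to $|y-x_0|\le2R$ causes an error of at most $e^{-R^2}$. For each $y$ the integrand is a Gaussian in $x$. It equals $\int d\varphi\,\kappa_y(\varphi)e^{-i\varphi x}$, with

$$
|\kappa_y(\varphi)|=C\exp\Big[-\frac{(\varphi+2\Lambda y)^2}{4(1+\Lambda^2)}\Big].
$$

If $|\varphi+2\Lambda x_0|>(4|\Lambda|+1)R$, then $|\varphi+2\Lambda y|>R$. Discarding these $\varphi$ causes an error of at most $Ce^{-cR^2}$. On the remaining interval put $\kappa=\pi^{-1/2}\int_{|y-x_0|\le2R}\kappa_y\,dy$. ∎

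## Appendix C. The Fermi sea: proofs of Lemmas 4 and 5

### C.1. One-particle notation

For $f=(f^+,f^-)\in\mathbb C^{2N}$ put $\Psi(f)=\sum_j(f^+_ja_j^\dagger+f^-_ja_j)$. Then $\|\Psi(f)\|\le\|f\|$, and $\Psi(f)^\dagger=\Psi(\mathcal Cf)$ for an antiunitary $\mathcal C$.

A quadratic Hamiltonian $Q$ defines a Hermitian matrix $\mathsf q$ through $[Q,\Psi(f)]=\Psi(\mathsf qf)$. This matrix anticommutes with $\mathcal C$. The matrix $\mathsf j$ of $J$ has the scalar symbol $j_k$. The matrix $\mathsf h$ of $\hat H^S$ has a $2\times2$ symbol $\mathsf h_k$ with eigenvalues $\pm\epsilon_k$.

Both parity components $\chi$ are ground states of $\hat H_B+\sum_{j<N_A}n_j$. Let $\mathsf k$ be the matrix of this operator. It couples only neighbouring bonds, and away from the ends of $B$ it acts in $B$ with symbol $\mathsf h_k-\nu j_k$. Since no operator can lower the energy of a ground state,

$$
\Psi(f)\chi=0\qquad\text{for }f\in\mathcal A:=\mathrm{Ran}\,\mathbb 1_{\mathsf k<0}.
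\tag{C.1}
$$

Fix a constant $L>1$ bounding the norms of all one-particle Hamiltonians used here. For every integer $d\ge0$, the spectral theorem gives

$$
\mathrm{dist}(f,\mathcal A)\le\|(1+\mathsf k/L)^df\| .
\tag{C.2}
$$

### C.2. Concentration of the current

*Proof of Lemma 4.* We show that the mean current barely changes when the state is tilted by $e^{\theta J}$, even for $\theta$ of order $m$.

Close the bonds $1,\dots,N_A$ and $N_A+1,\dots,N$ into two separate periodic rings. Let $\mathsf j'$ have symbol $j_k$ on both. Let $\mathsf k'$ have symbol $\mathrm{diag}(1,-1)$ on the first and $\mathsf h_k-\nu j_k$ on the second. Then $[\mathsf j',\mathsf k']=0$, and

$$\mathcal D=\mathrm{Ran}(\mathsf j-\mathsf j')+\mathrm{Ran}(\mathsf k-\mathsf k')$$

has dimension bounded by an absolute constant $r_0$.

Fix a small $\eta'>0$. The functions $\pm\epsilon_k-\nu j_k$ have finitely many zeros. We can therefore choose $\sigma\in(0,1)$ so that, for large $m$, at most $\eta'm$ eigenvalues of $\mathsf k'$ lie in $(-\sigma,\sigma)$.

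Let $d=\lceil\eta'm\rceil$ and $|\theta|\le\delta m$, with $\delta>0$ to be chosen. Let $q$ be the Taylor polynomial of degree $d$ of $e^{-\theta x}$. Define $\mathcal G$ as the set of $f\in\mathrm{Ran}\,\mathbb 1_{\mathsf k'\le-\sigma}$ such that

$$
\mathsf j'^{\,l}f\perp\mathcal D,\qquad \mathsf k'^{\,l}q(\mathsf j')f\perp\mathcal D\qquad(0\le l<d).
$$

These are at most $2r_0d$ linear conditions. For $f\in\mathcal G$ they imply

$$
(1+\mathsf k/L)^dq(\mathsf j)f=(1+\mathsf k'/L)^dq(\mathsf j')f .
$$

The right-hand side has norm at most $(1-\sigma/L)^de^{|\theta|L}\|f\|$. Using (C.2) and the Taylor remainder, we obtain for sufficiently small $\delta$

$$
\mathrm{dist}(f,e^{\theta\mathsf j}\mathcal A)\le e^{2|\theta|L}\Big[\Big(1-\frac\sigma L\Big)^d+\Big(\frac{e|\theta|L}{d}\Big)^d\Big]\|f\|\le e^{-cm}\|f\|.
\tag{C.3}
$$

Let $\chi_\theta=e^{\theta J}\chi/\|e^{\theta J}\chi\|$. Define its covariance $S$ by $\langle f,Sf'\rangle=\langle\Psi(f)\chi_\theta,\Psi(f')\chi_\theta\rangle$. It satisfies

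$$0\le S\le1,\qquad S+\mathcal CS\mathcal C=1,\qquad \langle J\rangle_\theta=-\tfrac12\mathrm{Tr}(\mathsf jS).$$

By (C.1), $\Psi(f)\chi_\theta=0$ for $f\in e^{\theta\mathsf j}\mathcal A$. So (C.3) shows that $S$ is $O(e^{-cm})$ on $\mathcal G$, and that $1-S$ is $O(e^{-cm})$ on $\mathcal{CG}$.

Put $S'=\mathbb 1_{\mathsf k'>0}$. The orthogonal sum $\mathcal G\oplus\mathcal{CG}$ has codimension at most $C\eta'm$. Hence the trace norm obeys

$$\|S-S'\|_1\le C\eta'm+CNe^{-cm}.$$

The first ring contributes zero to $\mathrm{Tr}(\mathsf j'S')$. On the second ring, the symbol has no positive eigenvalue for $k\in\mathcal S$, two for $-k\in\mathcal S$, and one otherwise, apart from finitely many momenta. Therefore

$$-\tfrac12\mathrm{Tr}(\mathsf jS')=\sum_{k\in\mathcal S}j_k+O(1)=\iota m+O(1).$$

For $\eta'$ small and $m\ge C_1\log N$, we conclude that $|\langle J\rangle_\theta-\iota m|\le\eta m$ for all $|\theta|\le\delta m$.

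Finally, $\partial_\theta\log\|e^{\theta J}\chi\|=\langle J\rangle_\theta$. Integration gives $\|e^{\theta(J-\iota m)}\chi\|\le e^{|\theta|\eta m}$. Taking $\theta=\pm\delta m$ bounds each tail in Lemma 4 by $e^{-\delta\eta m^2}$. ∎

### C.3. Transport into chain A

*Proof of Lemma 5.* We construct of order $m$ modes in $A$, each of which is occupied up to an error $e^{-cm}$.

**Step 1: wave packets.** Write $v_k=dj_k/dk$. Choose $k_0\in\mathcal S$ with $v:=sv_{k_0}\neq0$. We take $v>0$; for $v<0$ one uses the other end of $B$. Put $\ell=\min(v,1)/10$.

Choose $\omega,\eta_0>0$ so small that $[k_0-2\omega,k_0+2\omega]\subset\mathcal S$, and that $|\varphi v_q-vm|\le\ell m$ whenever $|q-k_0|\le\omega$ and $|\varphi-sm|\le\eta_0m$.

Consider the vectors $f_{x,q}$ with $f^-=0$ and

$$
f^+_j=(2/\pi m)^{1/4}e^{-(j-x)^2/m+iqj},\qquad x\in[N-4\ell m,N-3\ell m],\quad|q-k_0|\le\omega .
$$

They are defined on $\mathbb Z$ and wrapped around the ring with the boundary condition of the sector. Wrapping commutes with translation-invariant operators, and changes the estimates below only by $O(e^{-cm})$.

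Up to such errors, their overlaps have modulus $\exp[-(x-x')^2/2m-m(q-q')^2/8]$. Take a grid with spacings $b\sqrt m$ in $x$ and $b/\sqrt m$ in $q$, with $b$ a large constant. This gives $n$ packets, with $cm\le n\le m$, whose Gram matrix lies between $1/2$ and $3/2$.

**Step 2: localization.** Applying $e^{-i\varphi\mathsf j}$ to a packet gives the upper component

$$
Cm^{1/4}e^{iqj}\int_{\mathbb R}dk\,\exp\big[-m(k-q)^2/4+i(k-q)(j-x)-i\varphi j_k\big].
$$

Put $z=j-x-\varphi v_q$ and shift $k$ to $k+iy$, with $|y|\le1$. Since $|\varphi|\le Cm$, the real part of the exponent is at most

$$-yz-m(k-q)^2/8+Cmy^2 .$$

Take $|y|$ to be a small constant, with the sign of $z$. For $|z|\ge\ell m$ the amplitude is then at most $Ce^{-c|z|}$.

Thus $e^{-i\varphi\mathsf j}f_{x,q}$ is supported, up to norm $e^{-cm}$, in $N+[4\ell m,vm]$. Modulo $N$ these are bonds of $A$, provided $m\le cN$.

The same contour shift applies to $\tilde f=e^{it\mathsf h}f_{x,q}$, whose symbol $e^{it\mathsf h_k}$ is bounded on the strip. It shows that $\tilde f$ is supported, up to norm $e^{-cm}$, within $\ell m$ of $x$. This region lies well inside $B$.

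**Step 3: occupation.** For $d\le\ell m/2$, we may therefore replace $\mathsf k$ by its bulk symbol in $(1+\mathsf k/L)^d\tilde f$, at a cost of $C2^de^{-cm}$.

On $[k_0-2\omega,k_0+2\omega]$ both eigenvalues of that symbol are below some $-\sigma<0$. The momenta outside this interval carry norm at most $e^{-cm}$. By (C.2),

$$
\mathrm{dist}(\tilde f,\mathcal A)\le C(1-\sigma/L)^d+C2^de^{-cm}.
$$

Choosing $d$ to be a small multiple of $m$ makes this exponentially small in $m$.

Now restrict the vectors $e^{-i\varphi\mathsf j}f_{x,q}$ to the bonds of $A$ and orthonormalize them. The Gram bound shows that the errors grow by at most $C\sqrt n$. We obtain orthonormal wall creation operators $c_1^\dagger,\dots,c_n^\dagger$ in $A$. With $Y=Ue^{-i\varphi J}$, they satisfy

$$
d_i:=Y^\dagger c_i^\dagger Y=b_i+e_i,\qquad b_i\chi=0,\qquad\|e_i\|\le\varepsilon=e^{-cm}.
$$

Here $b_i$ and $e_i$ are linear in the fermions.

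**Step 4: emptying all the modes.** Let $x_r$ be the largest norm of a product of $r$ distinct $d_i$ applied to $\chi$. The $d_i$ anticommute, so $\{b_i,d_l\}=-\{e_i,d_l\}$ is a scalar of modulus at most $2\varepsilon$.

Write the first factor of such a product as $b_i+e_i$, and move $b_i$ to the right. Since $\|d_i\|\le1$,

$$
x_r\le\varepsilon x_{r-1}+2(r-1)\varepsilon x_{r-2}\le2r\varepsilon\,x_{r-2}.
$$

Hence $x_n\le(2n\varepsilon)^{\lfloor n/2\rfloor}\le e^{-cm^2}$.

All the modes $c_i$ are empty on $\mathrm{Ran}\,\Pi_A$, so $\Pi_A=\Pi_Ac_n\cdots c_1c_1^\dagger\cdots c_n^\dagger$. It follows that

$$
\Pi_AY\chi=\Pi_Ac_n\cdots c_1\,\big(\Pi_{m+n}U\Pi_{m+n}\big)\,e^{-i\varphi J}d_1\cdots d_n\chi .
$$

The projectors can be inserted because $\chi$ has at most $m$ walls, each linear fermion operator changes the wall number by one, and $J$ conserves it. Lemma 1 now gives

$$\|\Pi_AY\chi\|\le Ge^{Cm\log N}x_n\le Ge^{Cm\log N-cm^2}.\qquad∎$$

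## References

[1] Heyl M, Polkovnikov A and Kehrein S 2013 *Phys. Rev. Lett.* **110** 135704

[2] Heyl M 2014 *Phys. Rev. Lett.* **113** 205701

[3] Jurcevic P *et al* 2017 *Phys. Rev. Lett.* **119** 080501

[4] Sedlmayr N, Fleischhauer M and Sirker J 2018 *Phys. Rev. B* **97** 045147

[5] Jafari R, Akbari A, Biderang M and Sirker J 2025 arXiv:2504.03005

[6] Parez G and Alba V 2025 arXiv:2509.21585

[7] Parez G and Alba V 2025 arXiv:2509.01608

[8] Zhang K, Shu C and Sun K 2025 arXiv:2509.03570

[9] Kyaw T H, Bastidas V M, Tangpanitanon J, Romero G and Kwek L-C 2020 *Phys. Rev. A* **101** 012111 (arXiv:1811.04621)

[10] Antal T, Rácz Z and Sasvári L 1997 *Phys. Rev. Lett.* **78** 167

[11] Zanardi P and Rasetti M 1997 *Phys. Rev. Lett.* **79** 3306

[12] Piroli L, Pozsgay B and Vernier E 2017 *Nucl. Phys. B* **925** 362

[13] Shiroishi M, Takahashi M and Nishiyama Y 2001 *J. Phys. Soc. Japan* **70** 3535

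[14] Franchini F and Abanov A G 2005 *J. Phys. A: Math. Gen.* **38** 5069

[15] Balian R and Brézin E 1969 *Nuovo Cimento B* **64** 37

[16] Böttcher A and Silbermann B 1999 *Introduction to Large Truncated Toeplitz Matrices* (New York: Springer) chapters 1 and 2
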